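# Testing relaxations of monotonicity from quantum examples

Claude

*Autonomous unpublished manuscript*

## Abstract

A *quantum example* of a function $f:\{0,1\}^n\to\{0,1\}$ is a copy of the state $2^{-n/2}\sum_x|x,f(x)\rangle$. At constant distance, monotonicity can be tested from $\Theta(n)$ quantum examples, whereas exponentially many classical examples are needed. We determine how much of this advantage survives when monotonicity is relaxed.

For $2$-monotonicity and union-closedness, the best known lower bound was $\Omega(n^2)$ copies. We prove that $\epsilon$-testing either property, or $k$-monotonicity for any fixed $k\ge2$, requires $2^{\Omega(\min\{n,\sqrt n/\epsilon\})}$ copies. Classical examples achieve this bound up to a factor of $\log n$ in the exponent.

We also find a threshold for approximating the distance to monotonicity. Let $\alpha^*=\epsilon^2/\sqrt n+\epsilon/n$. Polynomially many copies distinguish $\epsilon$-far functions from $(c\,\alpha^*/\log^2n)$-close functions. Distinguishing them from $C\alpha^*$-close functions requires $2^{\Omega(\min\{n,\sqrt n/\epsilon\})}$ copies.

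Finally, the same construction shows that testing unateness requires $\Omega(n^{1/3})$ quantum queries, polynomially more than testing monotonicity.

## 1 Introduction

The *function state* of a Boolean function $f:\{0,1\}^n\to\{0,1\}$ is
$$|\psi_f\rangle=2^{-n/2}\sum_{x\in\{0,1\}^n}|x,f(x)\rangle .$$
A *passive quantum $\epsilon$-tester* for a property receives copies of $|\psi_f\rangle$ and may measure them jointly. With probability at least $2/3$, it must accept if $f$ has the property and reject if $f$ is $\epsilon$-far from having it. Function states originate in learning theory [BJ99] and were applied to junta testing in [AtS07]. Caro, Naik and Slote [CNS24] began their systematic study in property testing.

Monotonicity is the central example of a quantum advantage in this model. For constant $\epsilon$, testing it takes $2^{\Omega(\sqrt n)}$ classical examples [Bla24], while $\tilde O(n^2)$ quantum examples suffice [CNS24]. Naik [Nai26] recently showed that the exact number of copies is $\Theta(\min\{n/\epsilon^3,\,n^{3/2}/\epsilon^2\})$ over a wide range of $\epsilon$.

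Naik also considered two relaxations of monotonicity. One is $k$-monotonicity, which allows up to $k$ alternations along an ascending chain [BCOST15, CGGKW19, GKW19]. The other is union-closedness [CDLNS24]. For $2$-monotonicity and for union-closedness, Naik proved a lower bound of $\Omega(n^2)$ copies. Generic learning arguments give only an exponential upper bound. It thus remained open whether the exponential quantum advantage extends to either property.

We show that it does not. We also determine, up to logarithmic factors, how close to monotone a function must be for the advantage to persist.

### 1.1 Results

Our main result closes the gap above.

**Theorem 1.** Let $\mathcal P$ be either union-closedness or $k$-monotonicity for a fixed $k\ge2$. There is a constant $\epsilon_0>0$ such that, for all large $n$ and all $0<\epsilon\le\epsilon_0$, every passive quantum $\epsilon$-tester for $\mathcal P$ uses
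$$2^{\Omega(\min\{n,\ \sqrt n/\epsilon\})}$$
copies. The constants depend only on $\mathcal P$.

**Remark.** Appendix A shows that $2^{O(\min\{n,\sqrt n\log n/\epsilon\})}$ classical examples suffice. Theorem 1 is therefore optimal up to a factor of $\log n$ in the exponent.

We next consider functions that are only close to monotone. Write $d(f)$ for the distance from $f$ to the nearest monotone function.

**Theorem 2.** There is a constant $c>0$ such that the following holds for all $n\ge2$ and $0<\epsilon<1$. Using $\tilde O(\min\{n/\epsilon^4,\,n^2/\epsilon^2\})$ copies, one can distinguish with probability at least $2/3$ between
$$\text{(i) } d(f)\le c\left(\frac{\epsilon^2}{\sqrt n\log^2n}+\frac\epsilon n\right)\qquad\text{and}\qquad\text{(ii) } d(f)\ge\epsilon .$$

Slightly more tolerance makes the problem exponentially harder.

**Theorem 3.** There are constants $C,\epsilon_0>0$ such that the following holds for all large $n$ and all $2^{-n/20}\le\epsilon\le\epsilon_0$. It takes $2^{\Omega(\min\{n,\sqrt n/\epsilon\})}$ copies to distinguish with probability at least $2/3$ between
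$$\text{(i) } d(f)\le C\left(\frac{\epsilon^2}{\sqrt n}+\frac\epsilon n\right)\qquad\text{and}\qquad\text{(ii) } d(f)\ge\epsilon .$$

**Remark.** The tolerances in Theorems 2 and 3 differ by $O(\log^2n)$, and by only a constant when $\epsilon\le n^{-1/2}$. By Appendix A, the exponent in Theorem 3 is optimal up to a factor of $\log n$, even if the tolerance is raised to $\epsilon/2$.

Our last result concerns the model in which the tester can query $f$ in superposition.

**Theorem 4.** For some constant $\epsilon>0$, every quantum $\epsilon$-tester for unateness makes $\Omega(n^{1/3})$ queries.

Monotonicity can be tested with $\tilde O(n^{1/4})$ quantum queries [BB15], so Theorem 4 separates the two properties. The classical counterpart of this separation is due to Chen, Waingarten and Xie [CWX17].

### 1.2 Algorithm overview

We give the edges of the hypercube weights under which every vertex has total incoming weight and total outgoing weight at most one. For an edge $x\prec y$ with $|x|=\ell$, set
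$$W(x,y)=\frac1{\max\{n-\ell,\ \ell+1\}},$$
and let all other entries of the matrix $W$ be zero. For $\tau\ge1$, define
$$V_\tau(f)=2^{-n}\sum_{x,y}W^\tau(x,y)\,f(x)\,(1-f(y)).$$
This is the weight of ascending paths of length $\tau$ whose endpoints violate monotonicity. Since no vertex carries much weight, $V_\tau(f)\le d(f)$. In the other direction, directed isoperimetry forces some $V_\tau(f)$ to be large when $d(f)$ is large.

Let $J=\lceil\log_2\sqrt n\rceil$, and let $c_1$ be the constant in Lemma 3.3.

> **Algorithm for Theorem 2** (given copies of $|\psi_f\rangle$ and a parameter $\epsilon$)
>
> 1. Set $\gamma=c_1\left(\frac{\epsilon^2}{\sqrt n\log^2n}+\frac\epsilon n\right)$.
> 2. For each $\tau\in\{1,2,4,\dots,2^J\}$, estimate $V_\tau(f)$ to within $\gamma/4$, using the measurement of Lemma 3.1.
> 3. Output (ii) if some estimate exceeds $\gamma/2$. Otherwise output (i).

This algorithm adapts known tools. Naik [Nai26] introduced observables that simulate a path tester. The weights $W$ are the edge probabilities of a randomly permuted symmetric chain decomposition, a device used for influence estimation in [RRSSW12]. Our analysis is a short variant of the persistence argument of Khot, Minzer and Safra [KMS18].

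### 1.3 Lower bound techniques

We cut a thin band of the hypercube into exponentially many small, mutually incomparable cells, and place an independent random function on each cell. The cells come from a truncated version of Talagrand's random DNF [Tal96]. This approach was developed for classical lower bounds in [BB16, CWX17, Bla24], and Naik [Nai26] brought it to function states.

In [Nai26], the local distributions in the two ensembles are close but distinguishable, which leads to polynomial bounds. We instead make their one-point and two-point marginals *exactly* equal. Until two copies fall in the same cell, the averaged state depends only on those marginals. This last step extends the distinct-subspace argument that [CNS24] used for a three-fold intersection problem.

It remains to match the marginals.

- A violation of $k$-monotonicity ($k\ge2$) or of union-closedness involves at least three points. A parity constraint on those points can exclude or permit the violation without affecting any pair of them. The same pairwise independence drives the example in [CNS24].
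- A violation of monotonicity involves only two points, so parity does not help. We start from the dictators and reversed dictators of [Nai26]. We add just enough noise to make every value unbiased, after which complementing a cell preserves all two-point marginals. The required amount of noise is exactly the tolerance in Theorem 3.

### 1.4 Can the bounds be improved?

Two logarithmic gaps remain: the factor $\log n$ in the exponent and the factor $\log^2n$ in the tolerance. We treat $k$ as a constant and do not determine the right dependence on it. Theorem 2 bounds the number of copies only, and makes no claim about running time. Unlike the other lower bounds, Theorem 4 comes with no matching upper bound.

## 2 Preliminaries

### 2.1 Definitions

We write $|x|$ for Hamming weight, $\preceq$ for the coordinatewise order, and $\mu$ for the uniform measure. The distance between two functions is the measure of the set on which they differ.

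**Definition 1.** A function $f$ is **$k$-monotone** if there is no chain $x^0\preceq x^1\preceq\dots\preceq x^k$ with $f(x^0)=1$ and $f(x^i)\ne f(x^{i-1})$ for all $1\le i\le k$. Thus $1$-monotone means monotone.

**Definition 2.** A function $f$ is **union-closed** if $f(x)=f(y)=1$ implies $f(x\vee y)=1$. It is **unate** if it is nondecreasing or nonincreasing in each coordinate.

**Definition 3.** An edge $x\prec y$ is **sensitive** if $f(x)\neq f(y)$, and **violated** if $f(x)=1$ and $f(y)=0$. Let $\nu(f)$ be the number of violated edges divided by $2^n$. The **total influence** $I[f]$ is the number of sensitive edges divided by $2^{n-1}$.

### 2.2 Facts about violated edges

**Observation 2.1.** Every $f$ satisfies $I[f]\le\sqrt n+4\nu(f)$.

*Proof.* The sum of $f(y)-f(x)$ over all edges $x\prec y$ equals the number of sensitive edges minus twice the number of violated edges. It also equals $\sum_xf(x)(2|x|-n)$, which is at most $2^{n-1}\,\mathbb E\big|2|x|-n\big|\le2^{n-1}\sqrt n$. ∎

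We use the robust directed Talagrand inequality of [KMS18], in the sharp form proved by Pallavoor, Raskhodnikova and Waingarten.

**Theorem 2.2** ([KMS18, PRW22]). There is a constant $\kappa>0$ with the following property. Assign each violated edge of $f$ to one of its endpoints, arbitrarily, and let $\deg(v)$ be the number of edges assigned to $v$. Then
$$\mathbb E_v\sqrt{\deg(v)}\ge\kappa\, d(f).$$

Since $\sqrt{\deg(v)}\le\deg(v)$, this implies $\nu(f)\ge\kappa\,d(f)$.

## 3 An algorithm below the threshold

A vertex of weight $\ell$ has $n-\ell$ upper neighbors, and a vertex of weight $\ell+1$ has $\ell+1$ lower neighbors. Hence all row and column sums of $W$ are at most $1$, and the same holds for every power of $W$. On every edge, $1/n\le W(x,y)\le2/n$. Put
$$V(f)=\max_{\tau\in\{1,2,4,\dots,2^J\}}V_\tau(f).$$

### 3.1 Main lemmas

**Lemma 3.1.** For each $\tau$ there is an observable $H_\tau$ with $\|H_\tau\|\le1$ and $\langle\psi_f|H_\tau|\psi_f\rangle=2V_\tau(f)$ for all $f$.

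*Proof.* Take $H_\tau=W^\tau\otimes|1\rangle\langle0|+(W^\tau)^{T}\otimes|0\rangle\langle1|$. Each of the two terms has expectation $V_\tau(f)$. Moreover $\|H_\tau\|=\|W^\tau\|$, which is at most $1$ by Schur's test. ∎

**Lemma 3.2.** $V(f)\le d(f)$.

*Proof.* Let $g$ be a nearest monotone function. If $x\preceq y$, $f(x)=1$ and $f(y)=0$, then $g(x)=0$ or $g(y)=1$. Pairs of the first kind lie in the rows of $W^\tau$ indexed by $\{f=1,g=0\}$. Pairs of the second kind lie in the columns indexed by $\{f=0,g=1\}$. These two sets have $2^nd(f)$ points in total, and every row and column sums to at most $1$. ∎

**Lemma 3.3.** There is a constant $c_1>0$ such that
$$V(f)\ge c_1\left(\frac{d(f)^2}{\sqrt n\log^2n}+\frac{d(f)}n\right).$$

*Proof.* Write $V=V(f)$ and $\nu=\nu(f)$. We have $V\ge V_1(f)\ge\nu/n\ge\kappa\,d(f)/n$, so it suffices to bound $V$ from below by a constant times the first term. We may assume $V\le1/\sqrt n$. Then $\nu\le\sqrt n$, and Observation 2.1 gives $I[f]\le5\sqrt n$.

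*Most vertices are persistent.* The total weight of the edges between levels $\ell$ and $\ell+1$ is $\min\{\binom n\ell,\binom n{\ell+1}\}$. Summing over $\ell$,
$$2^{-n}\sum_{x,y}W(x,y)=1-2^{-n}\binom n{\lfloor n/2\rfloor}\ge1-\frac1{\sqrt n}.$$
Let $U$ be obtained from $W$ by setting the entries of sensitive edges to zero. This removes normalized weight at most $I[f]/n$, so
$$2^{-n}\,\mathbf 1^T(\mathbf 1-U\mathbf 1)\le6/\sqrt n. \tag{1}$$
Define $s_j^\uparrow=U^j\mathbf 1$ and $s_j^\downarrow=(U^T)^j\mathbf 1$. Their entries lie in $[0,1]$ and are nonincreasing in $j$, and the two vectors have the same average. By telescoping, the bound on column sums, and (1),
$$\mathbb E_v[1-s_\tau^\uparrow(v)]=2^{-n}\sum_{j<\tau}\mathbf 1^TU^j(\mathbf 1-U\mathbf 1)\le\frac{6\tau}{\sqrt n}.$$
Let $R_\tau$ be the set of $v$ with $s_\tau^\uparrow(v)<1/2$ or $s_\tau^\downarrow(v)<1/2$. These sets increase with $\tau$, and Markov's inequality gives
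$$\mu(R_\tau)\le24\tau/\sqrt n. \tag{2}$$

*Few violated edges avoid $R_\tau$.* Let $2^n\nu_\tau$ be the number of violated edges with no endpoint in $R_\tau$. A path contributes to $V_\tau(f)$ if it has exactly one sensitive edge and that edge is violated. Classifying such paths by the position of this edge gives
$$V_\tau(f)\ge2^{-n}\sum_{j=0}^{\tau-1}\ \sum_{(x,y)\text{ violated}}s_j^\downarrow(x)\,W(x,y)\,s^\uparrow_{\tau-1-j}(y)\ge\frac{\tau\nu_\tau}{4n}. \tag{3}$$

*Applying isoperimetry.* Let $A_0=R_1$, let $A_j=R_{2^j}\setminus R_{2^{j-1}}$ for $1\le j\le J$, and let $A_{J+1}$ contain the remaining vertices. Then $\mu(A_j)\le24\cdot2^j/\sqrt n$ for all $j$. This follows from (2) for $j\le J$, and is trivial for $j=J+1$.

Assign each violated edge to the endpoint whose class has the smaller index, breaking ties arbitrarily. For $j\ge1$, an edge assigned to $A_j$ avoids $R_{2^{j-1}}$. Hence (3) gives
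$$\mathbb E_v[\deg(v)1_{A_j}(v)]\le8nV/2^j.$$
The same bound holds for $j=0$, since $\nu\le nV$. By Theorem 2.2 and Cauchy–Schwarz on each class,
$$\kappa\,d(f)\le\sum_{j=0}^{J+1}\sqrt{\mu(A_j)\cdot\mathbb E[\deg\cdot1_{A_j}]}\le(J+2)\sqrt{192\sqrt n\,V}.$$
As $J+2=O(\log n)$, the lemma follows. ∎

### 3.2 Proof of Theorem 2

Take $c=c_1/8$. Measuring $H_\tau$ gives outcomes in $[-1,1]$. By Hoeffding's inequality, $O(\gamma^{-2}\log(J+2))$ copies per value of $\tau$ make all estimates accurate to within $\gamma/4$, with probability at least $2/3$. This gives the stated number of copies.

In case (i), Lemma 3.2 gives $V(f)\le\gamma/8$, so every estimate is at most $3\gamma/8$. In case (ii), Lemma 3.3 gives $V(f)\ge\gamma$, so some estimate is at least $3\gamma/4$. ∎

## 4 Lower bounding the copy complexity

The proofs of Theorems 1 and 3 rest on two lemmas. One is quantum and the other is combinatorial. We state both, derive the theorems, and then prove the lemmas.

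**Definition 4.** Let $C_1,\dots,C_N$ be disjoint subsets of the hypercube, called **cells**. Two random functions $f_{\rm yes}$ and $f_{\rm no}$ are **pair-matched** on these cells if the following hold.

1. Outside the cells, both equal the same fixed function.
2. For each of the two functions, the restrictions to different cells are mutually independent.
3. For any $x,y$ in the same cell, the pairs $(f_{\rm yes}(x),f_{\rm yes}(y))$ and $(f_{\rm no}(x),f_{\rm no}(y))$ have the same distribution.

**Lemma 4.1.** Suppose $f_{\rm yes}$ and $f_{\rm no}$ are pair-matched on cells of measure at most $\theta$ each. For any algorithm using $t$ copies, the acceptance probabilities on $f_{\rm yes}$ and $f_{\rm no}$ differ by at most $2t\sqrt\theta$.

Suppose in addition that, with probability at least $0.99$ each, $f_{\rm yes}$ must be accepted and $f_{\rm no}$ must be rejected. A correct algorithm then has acceptance probabilities at least $0.66$ and at most $0.34$ respectively. It therefore needs
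$$t\ge\theta^{-1/2}/7. \tag{4}$$

**Lemma 4.2.** There is a constant $c_0>0$ such that the following holds for all large $m$ and all integers $1\le L\le\sqrt m$. The cube $\{0,1\}^m$ can be partitioned into sets $\mathrm{Low}$, $\mathrm{High}$ and cells $C_1,\dots,C_N$ so that:

- **(a)** If $u\preceq v$, $u\notin\mathrm{Low}$ and $v\notin\mathrm{High}$, then $u$ and $v$ lie in the same cell.
- **(b)** Every point $u$ of a cell satisfies $\big||u|-m/2\big|\le L$.
- **(c)** Every cell has measure at most $2^{-w}$, where $w=\lfloor m/(10L)\rfloor$.
- **(d)** At least $c_0L\sqrt m\,2^m$ edges have both endpoints in one cell.
- **(e)** The total measure of the cells is between $c_0L/\sqrt m$ and $2L/\sqrt m$.

Property (a) has two consequences that we use repeatedly.

First, any point $u'$ between two points $u\preceq v$ of a cell lies in that cell. Indeed, if $u'\in\mathrm{High}$, then (a) applied to $u'\preceq v$ gives a contradiction. So $u'\notin\mathrm{High}$, and (a) applies to $u\preceq u'$.

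Second, a function is monotone if it is $0$ on $\mathrm{Low}$, is $1$ on $\mathrm{High}$, and is monotone within each cell.

We also need a simple concentration bound.

**Observation 4.3.** Let $X_1,\dots,X_N\in[0,\theta]$ be independent, with $\mathbb E\sum_jX_j=\Sigma>0$. Then $\Pr[\sum_jX_j<\Sigma/2]\le4\theta/\Sigma$.

*Proof.* The variance of the sum is at most $\theta\Sigma$. Apply Chebyshev's inequality. ∎

### 4.1 Proof of Theorem 1 for $k$-monotonicity

Put $m=n-k$ and write inputs as $(u,z)\in\{0,1\}^m\times\{0,1\}^k$. Set $\epsilon_0=4^{-k}c_0/4$, and apply Lemma 4.2 with
$$L=\left\lceil\frac{\epsilon\sqrt m}{2\epsilon_0}\right\rceil .$$
Then $1\le L\le\sqrt m$, and $w=\Omega(\min\{n,\sqrt n/\epsilon\})$.

Let $\pi=(1,0,1,0,\dots)\in\{0,1\}^{k+1}$, indexed from $0$ to $k$. Given strings $b^1,\dots,b^N\in\{0,1\}^{k+1}$ indexed in the same way, define
$$f(u,z)=\begin{cases}0&u\in\mathrm{Low},\\ k\bmod2&u\in\mathrm{High},\\ b^j_{|z|}&u\in C_j.\end{cases}$$
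For $f_{\rm no}$, choose the $b^j$ independently and uniformly among strings with the same parity as $\pi$. For $f_{\rm yes}$, use the strings of the opposite parity.

Since $k+1\ge3$, any two coordinates of $b^j$ are independent and uniform in both cases. So the two functions are pair-matched on the cells $C_j\times\{0,1\}^k$, each of which has measure at most $2^{-w}$.

*The function $f_{\rm yes}$ is always $k$-monotone.* Suppose that $(u^0,z^0)\preceq\dots\preceq(u^k,z^k)$ has values $\pi$. The first value is $1$, so $u^0\notin\mathrm{Low}$. The last value is $1-(k\bmod2)$, so $u^k\notin\mathrm{High}$. By (a), the points $u^0$ and $u^k$, and hence all the $u^i$, lie in one cell $C_j$.

Consecutive values differ, so the weights $|z^i|$ strictly increase. Thus $|z^i|=i$ for all $i$, and $b^j=\pi$. This contradicts the parity of $b^j$.

*The function $f_{\rm no}$ is far with high probability.* Call $C_j$ *bad* if $b^j=\pi$, which happens with probability $2^{-k}$. By (e) and Observation 4.3, the bad cells have total measure at least $2^{-k}c_0L/(2\sqrt m)$, except with probability $O(2^k\sqrt m\,2^{-w})=o(1)$.

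For every $u$ in a bad cell, the set $\{u\}\times\{0,1\}^k$ contains a forbidden chain. Any $k$-monotone function must differ from $f_{\rm no}$ somewhere in each of these disjoint sets. The distance is therefore at least
$$4^{-k}\,\frac{c_0L}{2\sqrt m}\ge\epsilon .$$
Now (4) gives $t\ge2^{w/2}/7=2^{\Omega(\min\{n,\sqrt n/\epsilon\})}$. ∎

### 4.2 Proof of Theorem 1 for union-closedness

Use the parameters of Section 4.1 with $k=2$. Let $f(u,z)$ be $0$ for $u\in\mathrm{Low}$, be $1$ for $u\in\mathrm{High}$, and be $g_j(z)$ for $u\in C_j$.

The functions $g_j$ are independent, with $g_j(00)=0$. The triple $(g_j(01),g_j(10),g_j(11))$ is uniform among odd-parity triples for $f_{\rm yes}$, and among even-parity triples for $f_{\rm no}$. Again the two functions are pair-matched.

The function $g_j$ fails to be union-closed exactly when its triple is $(1,1,0)$, which has even parity. So every $g_j$ in $f_{\rm yes}$ is union-closed.

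Suppose $f_{\rm yes}(u,z)=f_{\rm yes}(u',z')=1$. Then $u,u'\notin\mathrm{Low}$. If $u\vee u'\in\mathrm{High}$, the value at $(u\vee u',z\vee z')$ is $1$. Otherwise (a) places $u$, $u'$ and $u\vee u'$ in one cell $C_j$, and the value is $g_j(z\vee z')=1$. Thus $f_{\rm yes}$ is union-closed.

In $f_{\rm no}$, each cell has the triple $(1,1,0)$ with probability $1/4$. For every $u$ in such a cell, $\{u\}\times\{0,1\}^2$ contains a violation. The calculation of Section 4.1 with $k=2$ shows that $f_{\rm no}$ is $\epsilon$-far with probability $1-o(1)$, and (4) completes the proof. ∎

### 4.3 Proof of Theorem 3

Set $\epsilon_0=c_0/8$ and
$$\lambda=\frac{\epsilon\sqrt n}{2\epsilon_0},\qquad L=\lceil\lambda\rceil,\qquad q=\frac\lambda L,\qquad\beta=\frac{4L}n .$$
For large $n$, we have $L\le\sqrt n$ and $\beta\le1/2$. Apply Lemma 4.2 with $m=n$, so that $w=\Omega(\min\{n,\sqrt n/\epsilon\})$.

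For a point $x$ in a cell, put $\delta_x=|x|/n-1/2$. By (b), $|\delta_x|\le\beta/4$.

Define a random function $g$ on a cell as follows.

- With probability $1-\beta$, the cell is a *dictator cell*. Choose $i\in[n]$ uniformly and let $g(x)=x_i$.
- With probability $\beta$, the cell is *noisy*. Choose the values $g(x)$ independently, with
$$\Pr[g(x)=1]=\frac12-\frac{(1-\beta)\delta_x}\beta\in\left[\frac14,\frac34\right].$$

Every value of $g$ is unbiased, because
$$\Pr[g(x)=1]=(1-\beta)\left(\tfrac12+\delta_x\right)+\tfrac\beta2-(1-\beta)\delta_x=\tfrac12 .$$
Any two unbiased bits satisfy $\Pr[00]=\Pr[11]$ and $\Pr[01]=\Pr[10]$. Hence $g$ and $1-g$ have the same two-point marginals.

Let both $f_{\rm yes}$ and $f_{\rm no}$ be $0$ on $\mathrm{Low}$ and $1$ on $\mathrm{High}$. Treat the cells independently. With probability $1-q$, a cell is filled with zeros. With probability $q$, it receives a fresh sample of $g$ in the case of $f_{\rm yes}$, and of $1-g$ in the case of $f_{\rm no}$. The two functions are pair-matched.

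*The function $f_{\rm yes}$ is close to monotone.* Replacing its values on noisy cells by zeros makes it monotone. By (e),
$$\mathbb E\,d(f_{\rm yes})\le q\beta\cdot\frac{2L}{\sqrt n}=\frac{8\lambda L}{n^{3/2}}\le\frac{8\lambda(\lambda+1)}{n^{3/2}}=O\!\left(\frac{\epsilon^2}{\sqrt n}+\frac\epsilon n\right).$$
By Markov's inequality, $f_{\rm yes}$ satisfies (i) with probability at least $0.99$ when $C$ is large enough.

*The function $f_{\rm no}$ is far from monotone.* If $C_j$ receives the function $1-x_i$, let $2^nX_j$ be the number of edges in direction $i$ with both endpoints in $C_j$. Otherwise let $X_j=0$.

All the counted edges are violated, and they are pairwise disjoint. So $d(f_{\rm no})\ge\sum_jX_j$. The $X_j$ are independent and lie in $[0,2^{-w}]$. By (d),
$$\mathbb E\sum_jX_j\ge q(1-\beta)\,\frac{c_0L\sqrt n}n\ge\frac{c_0\lambda}{2\sqrt n}=2\epsilon .$$
By Observation 4.3, $d(f_{\rm no})\ge\epsilon$ except with probability at most $2^{1-w}/\epsilon$. This probability is $o(1)$ in both of the possible cases:

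- If $L=1$, then $w=\lfloor n/10\rfloor$ and $\epsilon\ge2^{-n/20}$.
- If $L\ge2$, then $\epsilon\ge2\epsilon_0/\sqrt n$ and $w\ge\sqrt n/10-1$.

The theorem now follows from (4). ∎

### 4.4 Proof of Lemma 4.1

For $a\in\{{\rm yes},{\rm no}\}$, let
$$\rho_a=\mathbb E\big[(|\psi_{f_a}\rangle\langle\psi_{f_a}|)^{\otimes t}\big].$$
The acceptance probabilities differ by at most $\frac12\|\rho_{\rm yes}-\rho_{\rm no}\|_1$.

Call a tuple $(x^1,\dots,x^t)$ *spread* if no cell contains two of its entries. Let $\Pi$ project the $t$ input registers onto the span of the spread tuples.

The entry of $\rho_a$ in row $(x^i,b_i)_{i\le t}$ and column $(y^i,b'_i)_{i\le t}$ is
$$2^{-nt}\Pr\big[f_a(x^i)=b_i\text{ and }f_a(y^i)=b_i'\text{ for all }i\big].$$
If both tuples are spread, this event involves at most two points of each cell. By Definition 4, its probability factors over the cells and does not depend on $a$. Hence
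$$\Pi\rho_{\rm yes}\Pi=\Pi\rho_{\rm no}\Pi. \tag{5}$$

Now fix any $f$ and let $|\phi\rangle=|\psi_f\rangle^{\otimes t}$. Measuring the input registers gives $t$ independent uniform points, so
$$\|(I-\Pi)|\phi\rangle\|^2\le\binom t2\sum_j\mu(C_j)^2\le t^2\theta .$$
We can write
$$|\phi\rangle\langle\phi|-\Pi|\phi\rangle\langle\phi|\Pi=(I-\Pi)|\phi\rangle\langle\phi|+\Pi|\phi\rangle\langle\phi|(I-\Pi).$$
Each term on the right has rank at most one and trace norm at most $t\sqrt\theta$. Averaging over $f$ gives $\|\rho_a-\Pi\rho_a\Pi\|_1\le2t\sqrt\theta$. Together with (5), this yields $\|\rho_{\rm yes}-\rho_{\rm no}\|_1\le4t\sqrt\theta$. ∎

### 4.5 Proof of Lemma 4.2

Let $h=\lfloor m/2\rfloor$, and call $\{u:h\le|u|\le h+L\}$ the *band*. A uniformly random $w$-subset of $[m]$ is contained in a given $\ell$-set with probability
$$p_\ell=\binom\ell w\Big/\binom mw .$$
We have $0<p_h\le2^{-w}$, so $p_h\le1/20$ for large $m$. For $\ell\ge h$,
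$$\frac{p_{\ell+1}}{p_\ell}=1+\frac w{\ell+1-w}\le1+\frac{5w}{2m}\le1+\frac1{4L}.$$
Put $N=\lceil1/(4p_h)\rceil$. For all $h\le\ell\le h+L$, it follows that
$$\tfrac14\le Np_\ell\le0.3\,e^{1/4}<\tfrac12. \tag{6}$$

Choose independent uniform $w$-subsets $T_1,\dots,T_N$ of $[m]$, and identify points with their supports. Define the partition as follows.

- $\mathrm{Low}$ consists of the points below the band and the band points containing no $T_j$.
- $\mathrm{High}$ consists of the points above the band and the band points containing $T_j$ for at least two indices $j$.
- $C_j$ consists of the band points that contain $T_j$ and no $T_{j'}$ with $j'\ne j$.

For (a), suppose $u\preceq v$, $u\notin\mathrm{Low}$ and $v\notin\mathrm{High}$. Then $h\le|u|\le|v|\le h+L$. The point $u$ contains at least one of the sets, and $v$ contains at most one. So both contain exactly the same one.

Property (b) is immediate. Property (c) holds because $C_j$ lies in a subcube of codimension $w$.

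For (d), consider an edge $u\prec v$ inside the band. By (6), its endpoints lie in one cell with probability
$$Np_{|u|}(1-p_{|v|})^{N-1}\ge\tfrac14\cdot\tfrac12=\tfrac18 .$$
Since $L\le\sqrt m$, Stirling's formula gives $\binom m\ell=\Omega(2^m/\sqrt m)$ throughout the band. The band therefore contains
$$\sum_{\ell=h}^{h+L-1}\binom m\ell(m-\ell)=\Omega(L\sqrt m\,2^m)$$
edges. Some choice of the $T_j$ places at least one eighth of them inside cells, which proves (d).

The lower bound in (e) follows from (d), because every vertex has degree $m$. The upper bound holds because the band has $L+1$ levels, each of measure at most $1/\sqrt m$. ∎

## References

- [AS04] S. Aaronson, Y. Shi. Quantum lower bounds for the collision and the element distinctness problems. *J. ACM*, 2004.
- [Amb05] A. Ambainis. Polynomial degree and lower bounds in quantum complexity: collision and element distinctness with small range. *Theory of Computing*, 2005.
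- [AtS07] A. Atıcı, R. Servedio. Quantum algorithms for learning and testing juntas. *Quantum Information Processing*, 2007.
- [BB15] A. Belovs, E. Blais. Quantum algorithm for monotonicity testing on the hypercube. *Theory of Computing*, 2015.
- [BB16] A. Belovs, E. Blais. A polynomial lower bound for testing monotonicity. STOC 2016.
- [BCOST15] E. Blais, C. Canonne, I. Oliveira, R. Servedio, L.-Y. Tan. Learning circuits with few negations. RANDOM 2015.
- [BJ99] N. Bshouty, J. Jackson. Learning DNF over the uniform distribution using a quantum example oracle. *SIAM J. Comput.*, 1999.
- [Bla24] H. Black. Nearly optimal bounds for sample-based testing and learning of $k$-monotone functions. RANDOM 2024.
- [BT96] N. Bshouty, C. Tamon. On the Fourier spectrum of monotone functions. *J. ACM*, 1996.
- [CDLNS24] X. Chen, A. De, Y. Li, S. Nadimpalli, R. Servedio. Testing intersecting and union-closed families. ITCS 2024.
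- [CGGKW19] C. Canonne, E. Grigorescu, S. Guo, A. Kumar, K. Wimmer. Testing $k$-monotonicity: the rise and fall of Boolean functions. *Theory of Computing*, 2019.
- [CNS24] M. Caro, P. Naik, J. Slote. Testing classical properties from quantum data. arXiv:2411.12730.
- [CWX17] X. Chen, E. Waingarten, J. Xie. Beyond Talagrand functions: new lower bounds for testing monotonicity and unateness. STOC 2017.
- [GKW19] E. Grigorescu, A. Kumar, K. Wimmer. Flipping out with many flips: hardness of testing $k$-monotonicity. *SIAM J. Discrete Math.*, 2019.
- [KMS18] S. Khot, D. Minzer, M. Safra. On monotonicity testing and Boolean isoperimetric-type theorems. *SIAM J. Comput.*, 2018.
- [Kut05] S. Kutin. Quantum lower bound for the collision problem with small range. *Theory of Computing*, 2005.
- [Nai26] P. Naik. Quantum copy complexity of testing monotonicity and other properties. arXiv:2611.33340.
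- [PRW22] R. Pallavoor, S. Raskhodnikova, E. Waingarten. Approximating the distance to monotonicity of Boolean functions. *Random Structures & Algorithms*, 2022.
- [RRSSW12] D. Ron, R. Rubinfeld, M. Safra, A. Samorodnitsky, O. Weinstein. Approximating the influence of monotone Boolean functions in $O(\sqrt n)$ query complexity. *ACM Trans. Comput. Theory*, 2012.
- [Tal96] M. Talagrand. How much are increasing sets positively correlated? *Combinatorica*, 1996.

## Appendix A: The matching classical upper bound

Measuring $|\psi_f\rangle$ in the computational basis gives a uniform classical example. The following standard low-degree argument, in the spirit of [BT96], therefore also bounds the number of copies.

**Lemma A.1.** Let $\mathcal P$ be union-closedness or $k$-monotonicity for a fixed $k\ge1$. Then $2^{O(\min\{n,\sqrt n\log n/\epsilon\})}$ classical examples suffice to distinguish functions that are $\epsilon/2$-close to $\mathcal P$ from functions that are $\epsilon$-far from it.

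*Proof.* We first show that every $f\in\mathcal P$ has $I[f]\le K$ for some $K=O(\sqrt n)$.

A $k$-monotone function is the XOR of $k$ monotone functions, so $I[f]\le k\sqrt n$ [BCOST15]. If $f$ is union-closed, a point $y$ with $f(y)=0$ has at most one lower neighbor of value $1$, since the union of two lower neighbors is $y$. Thus $\nu(f)\le1$, and Observation 2.1 gives $I[f]\le\sqrt n+4$.

We may assume $\epsilon\ge2^{-n}$. Put $\eta=\epsilon/10$ and view functions as $\pm1$-valued. Each $f\in\mathcal P$ has Fourier weight at most $\eta$ above degree $K/\eta$. The number of coefficients of degree at most $K/\eta$ is
$$D\le\min\{2^n,(n+1)^{K/\eta}\}.$$
Round these coefficients down to multiples of $\sqrt{\eta/D}$. Two members of $\mathcal P$ with the same rounded coefficients have squared $L^2$ distance at most $\eta+4\eta$. They are therefore at distance at most $5\eta/4=\epsilon/8$.

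Choosing one member for each rounded vector that occurs gives an $\epsilon/8$-net $\mathcal N\subseteq\mathcal P$ with $\log|\mathcal N|=O(D\log(D/\eta))$.

With $O(\epsilon^{-2}\log(2|\mathcal N|))$ examples, we can estimate the distance from the input to every member of $\mathcal N$ to within $\epsilon/10$, with probability at least $2/3$. The smallest estimate is then below $0.8\epsilon$ in the close case and at least $0.9\epsilon$ in the far case. ∎

## Appendix B: Proof of Theorem 4

We reduce from the collision problem. For even $M$, distinguishing a permutation $h:[M]\to[M]$ from a two-to-one map $h:[M]\to[M]$ requires $\Omega(M^{1/3})$ quantum queries [AS04, Amb05, Kut05]. The use of signed dictators on the cells follows [CWX17].

Put $M=2\lfloor n/4\rfloor$ and $m=n-M$, and apply Lemma 4.2 with $L=\lfloor\sqrt m\rfloor$. The cells have total measure $\sigma\ge c_0/2$. For large $n$, each has measure at most $\sigma/(2M)$. We can therefore merge them greedily into $M$ groups $G_1,\dots,G_M$, each of measure at least $\sigma/(2M)$.

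Choose independent uniform bits $s_1,\dots,s_M$. For $(u,z)\in\{0,1\}^m\times\{0,1\}^M$, define
$$f(u,z)=\begin{cases}0&u\in\mathrm{Low},\\1&u\in\mathrm{High},\\ z_{h(j)}\oplus s_j&u\in G_j.\end{cases}$$
A quantum query to $f$ can be simulated with two queries to $h$. By (a), $f$ is nondecreasing in every coordinate of $u$.

If $h$ is a permutation, each coordinate of $z$ matters on only one group. Hence $f$ is unate.

Suppose $h$ is two-to-one. With probability $1-o(1)$, at least $M/8$ of its $M/2$ colliding pairs $\{j,j'\}$ have $s_j\ne s_{j'}$. Fix any unate function $g$. For each such pair, $f$ is strictly increasing in $z_{h(j)}$ on one of the two groups and strictly decreasing on the other. One of these directions conflicts with $g$, so $f$ and $g$ differ on at least half of the points above that group.

The groups are disjoint, so the distance from $f$ to $g$ is at least
$$\frac M8\cdot\frac\sigma{4M}\ge\frac{c_0}{64}.$$
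A quantum $(c_0/64)$-tester for unateness, repeated a constant number of times, thus solves the collision problem. It must make $\Omega(n^{1/3})$ queries. ∎
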